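\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\one{\mathbf{1}}
\DeclareMathOperator{\BOHT}{BOHT}
\DeclareMathOperator{\HSBM}{HSBM}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\mmse}{mmse}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Weak Recovery Threshold\\ for the Hypergraph Stochastic Block Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu and Polyanskiy showed that the two-community $r$-uniform hypergraph stochastic block model admits no weak recovery at or below the Kesten-Stigum threshold when $r=3,4$, or when the strength parameter $\lambda$ is at least $\frac15$. We give a short, self-contained proof of this result and of the non-reconstruction theorem on hypertrees behind it, for every offspring distribution. The proof also covers $r=5$ and $\lambda\ge\frac16$.

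It rests on one observation. An estimator is a multilinear polynomial in the noisy bits that it reads, so its mean square error depends on only two moments of each bit, and an erasure channel can match those two moments. This replaces the theory of less-noisy channels, the symmetric KL inequalities, and the separate arguments at criticality.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Hypergraph stochastic block model.}
Fix $r\ge3$ and $a>b\ge0$, and write $m=r-1$ throughout. In the model $\HSBM(n,2,r,a,b)$, the vertices of $V=[n]$ receive independent uniform labels $X_v\in\{\pm1\}$. Given the labels, each $r$-subset of $V$ independently becomes a hyperedge of $G$, with probability $a/\binom nm$ if it is monochromatic and $b/\binom nm$ if it is not. The limiting mean degree and the strength parameter are
\begin{equation}\label{eqn:params}
d=b+\frac{a-b}{2^m},\qquad \lambda=\frac{a-b}{2^md}.
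\end{equation}
An estimator $\wh X=\wh X(G)\in\{\pm1\}^V$ achieves \emph{weak recovery} if, for some $\epsilon>0$, it satisfies $|\langle\wh X,X\rangle|\ge\epsilon n$ with probability tending to one. It was conjectured in \cite{ACKZ15} that weak recovery becomes possible at the Kesten-Stigum (KS) threshold $md\lambda^2=1$. Algorithms that succeed whenever $md\lambda^2>1$ were given in \cite{PZ21,SZ22}. This paper concerns the converse.

\paragraph{Broadcasting on hypertrees.}
Let $\lambda\in[0,1]$, and let $D$ be a distribution on the nonnegative integers with finite mean $d$. Grow a hypertree from a root $\rho$ by giving each vertex an independent number $t\sim D$ of downward hyperedges, each containing $m$ new children. The root label $\sigma_\rho\in\{\pm1\}$ is uniform. Independently on each hyperedge, the $m$ children all copy their parent's label with probability $\lambda$, and otherwise they receive independent uniform labels. This is the special BOHT model of \cite{GP23}, written $\BOHT(2,r,\lambda,D)$.

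Let $T_k$ be the hypertree up to depth $k$ and $L_k$ its set of vertices at depth $k$. \emph{Reconstruction is impossible} if $I(\sigma_\rho;T_k,\sigma_{L_k})\to0$ as $k\to\infty$.

\paragraph{Previous proofs.}
Gu and Polyanskiy \cite{GP23} treat $r=3,4$ by contraction of symmetric KL information. The case $r=4$ depends on an inequality proved in a separate note by Marwaha \cite{Mar23}. For $\lambda\ge\frac15$ they use $\chi^2$-information and compare with an erasure channel in the less-noisy order. That comparison draws on extremality of the erasure channel \cite{RP19}, tensorization of the order \cite{SR14,PW17}, and its $\chi^2$ characterization \cite{MP18}. It is then combined with subadditivity of $\chi^2$-information \cite{AB19}. Each of the two methods needs a further argument with limits of channels when $md\lambda^2=1$. Gu and Pandey \cite{GP24} later proved that KS is tight for $r\le6$ and large degree.

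The work closest to ours is by Gu \cite{Gu26}. He keeps the less-noisy comparison and replaces subadditivity by a sharper multiplicative bound, which was used for $r=2$ in \cite{GRP20}. He observes that this gain can offset the loss at a hyperedge, and that it alone settles some regimes, among them $r=5$ with $\lambda>0$. With computer assistance he also reaches further parameters, including negative $\lambda$. His main theorem is stated for Poisson offspring.

\paragraph{Our results.}
Define
\begin{equation}\label{eqn:h}
p_i=\lambda+(1-\lambda)2^{1-i},\qquad
h(x)=\sum_{i=1}^m\binom mi x^i(1-x)^{m-i}\,\frac{\lambda^2}{p_i}\quad(0\le x\le1).
\end{equation}

\begin{theorem}[Non-reconstruction for BOHT]\label{thm:boht}
Let $r\ge3$ and let $D$ have mean $d$. Reconstruction is impossible for $\BOHT(2,r,\lambda,D)$ under each of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{item:small-r} $r\le5$ and $md\lambda^2\le1$.
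\item\label{item:general} $d\,h(x)<x$ for all $0<x\le1$.
\item\label{item:large-lambda} $\lambda\ge\frac16$ and $md\lambda^2\le1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Impossibility of weak recovery for HSBM]\label{thm:hsbm}
Suppose that the parameters \eqref{eqn:params} satisfy one of the conditions of Theorem~\ref{thm:boht}. Then $\bE\langle\wh X,X\rangle^2=o(n^2)$ for every estimator $\wh X$. In particular, weak recovery is impossible.
\end{theorem}

These statements contain every part of \cite[Theorems 2 and 3]{GP23}. There, \ref{item:small-r} is stated for $r\le4$ and \ref{item:large-lambda} for $\lambda\ge\frac15$. Their second condition is $md\sup_xf_{r,\lambda}(x)<1$ with $f_{r,\lambda}(x)=h(x)/(mx)$, which implies \ref{item:general}. We do not revisit their separate result on reconstruction below KS for $r\ge7$.

\paragraph{Our technique.}
Let $Z$ be a noisy copy of a sign $\tau$, with mean $\theta\tau$. Let $\wt Z$ equal $\tau/\theta$ with probability $\theta^2$ and $0$ otherwise. Both variables have mean $\theta\tau$ and second moment $1$, so a multilinear estimator has the same mean square error with either one. But $\wt Z$ can be computed from the output of an erasure channel.

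We apply this remark once at a hyperedge and once at a vertex. The result is a scalar recursion, and a few lines of calculus show that it has no positive fixed point, either below KS or at it.

The erasure bound and the recursion are known. The first follows from the less-noisy results cited above and is closely related to information percolation \cite{AB18,PW18}. The second is the combination used in \cite{Gu26}. What we add is the direct proof by moment matching, which makes all of that theory unnecessary, and a scalar estimate valid for every offspring distribution. Exchanging the inputs of a multilinear polynomial for others with the same moments is familiar from the invariance principle \cite{MOO10}; in our setting the exchange is exact. The passage from hypertrees to the HSBM follows Mossel, Neeman and Sly \cite{MNS15}, and we prove it here as well.

\paragraph{Structure of the paper.}
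Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:erasure} proves the erasure bound. Theorem~\ref{thm:boht} is proved in Section~\ref{sec:boht} and Theorem~\ref{thm:hsbm} in Section~\ref{sec:hsbm}. Section~\ref{sec:discussion} explains where the method stops. Appendix~\ref{sec:second-moment}, which the main proof does not use, gives a tree-free proof of the HSBM result for $r=3,4$ that also allows $a<b$.

\section{Preliminaries}\label{sec:prelim}

We write $\mmse(\sigma\mid Y)=\bE(\sigma-\bE[\sigma\mid Y])^2$. This is the least mean square error of any estimator of $\sigma$ from $Y$, randomized or not.

All our channels have input $\tau\in\{\pm1\}$ and a countable output alphabet. A channel $P$ is \emph{binary memoryless symmetric} (BMS) if its output alphabet has an involution $\iota$ with $P(y\mid-1)=P(\iota y\mid+1)$.

The output $Y$ of a BMS channel splits into two parts. The orbit $O=\{Y,\iota Y\}$ has the same law under both inputs. A sign $Z$ records which point of the orbit occurred, where $+1$ names the point that is likelier under input $+1$, with ties broken arbitrarily. If the orbit is a single point, let $Z$ be a fair coin, which changes no posterior. We may therefore identify $Y$ with $(O,Z)$, where
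\begin{equation}\label{eqn:bms}
O\text{ is independent of }\tau,\qquad \bE[Z\mid O,\tau]=\theta\tau,\qquad \theta=\theta(O)\in[0,1].
\end{equation}
The \emph{$\chi^2$-capacity} of $P$ is $C(P)=\bE\theta^2$. For uniform $\tau$ we have $\bE[\tau\mid Y]=\theta Z$, and hence
\begin{equation}\label{eqn:capacity}
C(P)=\bE\big[\bE[\tau\mid Y]^2\big]=1-\mmse(\tau\mid Y).
\end{equation}
Also $I(\tau;Y)\le C(P)$ in nats, because KL divergence is at most $\chi^2$-divergence.

\section{Erasure comparison by moment matching}\label{sec:erasure}

\begin{lemma}[Erasure bound]\label{lem:erasure}
Let $\sigma,\tau_1,\dots,\tau_\ell$ be signs with any joint distribution. Let $Y_1,\dots,Y_\ell$ be obtained by sending $\tau_1,\dots,\tau_\ell$ through independent copies of a BMS channel $P$, and put $x=C(P)$. Then
\[
\mmse(\sigma\mid Y_1,\dots,Y_\ell)\ \ge\ \sum_{A\subseteq[\ell]}x^{|A|}(1-x)^{\ell-|A|}\mmse(\sigma\mid\tau_A).
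\]
\end{lemma}

\begin{proof}
Write $Y_i=(O_i,Z_i)$ as in \eqref{eqn:bms}. The orbits are i.i.d.\ and independent of $(\sigma,\tau)$. Condition on them, so that $\theta_1,\dots,\theta_\ell$ are fixed. The optimal estimator of $\sigma$ is now a function of $Z\in\{\pm1\}^\ell$, and so it equals $f(Z)$ for a multilinear polynomial $f$.

Form a set $S$ by including each $i$ with probability $\theta_i^2$, independently of everything else. Put
\[
\wt Z_i=\frac{\tau_i}{\theta_i}\,\one\{i\in S\},
\]
or let $\wt Z_i$ be a fresh fair coin if $\theta_i=0$. Given $(\sigma,\tau)$, each of the vectors $Z$ and $\wt Z$ has independent coordinates with means $\theta_i\tau_i$ and second moments $1$. The polynomial $(\sigma-f)^2$ has degree at most two in each variable. Therefore
\[
\bE\big(\sigma-f(Z)\big)^2=\bE\big(\sigma-f(\wt Z)\big)^2\ \ge\ \sum_{A\subseteq[\ell]}\bP[S=A]\,\mmse(\sigma\mid\tau_A).
\]
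The inequality holds because, on $\{S=A\}$, the estimator $f(\wt Z)$ uses only $\tau_A$ and independent coins. Averaging over the orbits turns $\bP[S=A]$ into $x^{|A|}(1-x)^{\ell-|A|}$.
\end{proof}

\section{Non-reconstruction for the special BOHT model}\label{sec:boht}

Let $M_k$ be the channel $\sigma_\rho\mapsto(T_k,\sigma_{L_k})$. It is BMS, with the involution that flips all observed labels. Set $x_k=C(M_k)$.

\begin{proposition}[Scalar recursion]\label{prop:recursion}
For all $k\ge0$ we have $x_{k+1}\le F(x_k)$, where
\[
F(x)=1-\bE_{t\sim D}\big(1-h(x)\big)^t.
\]
\end{proposition}

\begin{proof}
Consider one hyperedge at the root, and let $\tau_1,\dots,\tau_m$ be the labels of its children. What we observe below it is the result of sending these labels through independent copies of $M_k$. Let $N_k$ be the channel from $\sigma_\rho$ to this observation. It is again BMS.

Suppose instead that $i\ge1$ of the labels $\tau_j$ are revealed. They all agree with probability $p_i$, and then the posterior mean of $\sigma_\rho$ is $\pm\lambda/p_i$. If they disagree, the children did not copy, and the posterior mean is $0$. The mean square error is thus $1-\lambda^2/p_i$. Lemma~\ref{lem:erasure} and \eqref{eqn:capacity} give $C(N_k)\le h(x_k)$. Note that $h\le1$, since $p_i\ge\lambda$.

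Given that the root has $t$ hyperedges, $M_{k+1}$ sends $\sigma_\rho$ through $t$ independent copies of $N_k$. Apply Lemma~\ref{lem:erasure} with every $\tau_i$ equal to $\sigma_\rho$. The term $A=\emptyset$ shows that the mean square error is at least $(1-C(N_k))^t\ge(1-h(x_k))^t$. Now average over $t$, which is independent of $\sigma_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boht}]
The function $F$ is continuous and $F(0)=0$. It suffices to prove that $F(x)<x$ for $0<x\le1$. Indeed, $x_k$ then decreases to a limit $x_\infty\le F(x_\infty)$, which must be $0$, and $I(\sigma_\rho;T_k,\sigma_{L_k})\le x_k$. We may assume $d,\lambda>0$, since otherwise $F=0$.

\paragraph{Part \ref{item:general}.}
Bernoulli's inequality gives $F(x)\le d\,h(x)<x$.

\paragraph{Part \ref{item:large-lambda}.}
We have $p_1=1$, and we claim that $ip_i>1$ for $i\ge2$. As $p_i$ increases with $\lambda$, we need only check $\lambda=\frac16$. There $ip_i$ equals $\frac76,\frac98,\frac{13}{12},\frac{35}{32}$ for $i=2,3,4,5$, and it exceeds $i/6\ge1$ for $i\ge6$. Replacing $1/p_i$ by $i$ in \eqref{eqn:h} gives $h(x)<\lambda^2mx$, with strict inequality because $m\ge2$. Hence condition \ref{item:general} holds.

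\paragraph{Part \ref{item:small-r}.}
By the previous part we may assume $\lambda<\frac16$. Since $m\le4$, we then have $\gamma:=m\lambda^2\le\frac19$. The bound $1/p_i\le2^{i-1}$ and the binomial theorem give
\[
h(x)\le\frac{\lambda^2}2\big((1+x)^m-(1-x)^m\big)=\lambda^2\Big(mx+\binom m3x^3\Big)\le\gamma(x+x^3).
\]
For $0<s<1$,
\[
(1-s)^{\gamma-1}\ \ge\ \frac1{1-8s/9}\ \ge\ 1+4\Big(\frac{8s}9\Big)^2\ >\ 1+3s^2.
\]
The first step uses $(1-s)^{1-\gamma}\le1-(1-\gamma)s$. The second uses $(1-u)(1+4u^2)=1-u(1-2u)^2\le1$ for $u\ge0$. Multiplying by $\gamma$ and integrating over $(0,x)$, we get
\[
1-(1-x)^\gamma>\gamma(x+x^3)\ge h(x).
\]
Jensen's inequality and $\gamma d\le1$ now yield
\[
1-F(x)\ \ge\ \big(1-h(x)\big)^d\ >\ (1-x)^{\gamma d}\ \ge\ 1-x.\qedhere
\]
\end{proof}

\section{Impossibility of weak recovery for HSBM}\label{sec:hsbm}

In this section $D=\Pois(d)$, and $k\ge1$ is fixed while $n\to\infty$. For $v\in V$, let $U=U_v$ be the set of vertices at distance less than $k$ from $v$ in $G$. Let $H$ be the hypergraph, rooted at $v$, formed by the hyperedges that meet $U$. Call a labeling \emph{balanced} if its sum is at most $n^{2/3}$ in absolute value. The true labeling is balanced with probability $1-o(1)$.

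By \eqref{eqn:params}, the probability that a BOHT hyperedge gives its children a prescribed list of labels is
\begin{equation}\label{eqn:kernel}
\frac a{2^md}\quad\text{if this makes the hyperedge monochromatic},\qquad \frac b{2^md}\quad\text{otherwise}.
\end{equation}

We use the standard local limit \cite{PZ21,SZ22}: \emph{up to rooted isomorphism, the labeled hypergraph $H$ converges in total variation to the labeled hypertree $T_k$.} To see this, condition on a balanced labeling and explore $H$ breadth first. When we explore $u$, count the hyperedges consisting of $u$ and $m$ undiscovered vertices, exactly $j$ of which share the label of $u$. These counts are independent binomials. Their means tend to $2^{-m}a$ for $j=m$ and to $\binom mj2^{-m}b$ for $j<m$, which by \eqref{eqn:kernel} are the Poisson rates in the hypertree. While boundedly many vertices have been discovered, a step closes a cycle with probability $O(1/n)$. Since $T_k$ is almost surely finite, the claim follows.

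\begin{lemma}\label{lem:posterior}
Let $\mu_v=\bE[X_v\mid G,X_{V\setminus U}]$. Then $\bE\mu_v^2\to x_k$.
\end{lemma}

\begin{proof}
With probability $1-o(1)$, the labeling $X$ is balanced and $H$ is a hypertree with at most $\log n$ vertices. We work on this event. For $z\in\{\pm1\}^U$, let $q_e(z)$ be the inclusion probability of an $r$-set $e$ when the labels on $U$ are replaced by $z$. Since $G$ determines $U$, the posterior probability of $X_U=z$ given $(G,X_{V\setminus U})$ is proportional to
\[
\prod_{e\in H}q_e(z)\ \cdot\prod_{e\notin G,\ e\cap U\ne\emptyset}\big(1-q_e(z)\big).
\]
By \eqref{eqn:kernel}, the first product is proportional to the BOHT posterior on $H$ given the labels at depth $k$.

For each $u\in U$ and either value of $z_u$, balance gives
\[
\sum_{e:\ e\cap U=\{u\}}q_e(z)=b+(a-b)2^{-m}+O(n^{-1/3})=d+O(n^{-1/3}).
\]
The $r$-sets that meet $U$ more than once or belong to $H$ have total probability $O(n^{-1}\log^2n)$, and every $q_e$ is $O(n^{-m})$. So the second product equals $(1+o(1))e^{-d|U|}$, uniformly in $z$. It follows that $\mu_v$ is within $o(1)$ of the BOHT posterior mean of the root of $H$. The local limit and \eqref{eqn:capacity} finish the proof.
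\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hsbm}]
The variable $\one\{u\notin U_v\}\wh X_u\wh X_vX_u$ is a function of $(G,X_{V\setminus U_v})$ and is bounded by $1$. Conditioning on this pair gives
\[
\bE\big[\wh X_u\wh X_vX_uX_v\big]\le\bP[u\in U_v]+\bE|\mu_v|.
\]
Sum over $u$ and $v$. By the local limit, $\bE|U_v|=o(n)$, so Lemma~\ref{lem:posterior} gives
\[
\limsup_{n\to\infty}\,n^{-2}\,\bE\langle\wh X,X\rangle^2\le\sqrt{x_k}.
\]
This holds for every $k$, and we showed in Section~\ref{sec:boht} that $x_k\to0$.
\end{proof}

\section{Discussions}\label{sec:discussion}

The recursion cannot settle $r=6$ for all $\lambda$. With Poisson offspring at the KS threshold, $F(x)$ tends to $1-\exp(-x-2x^3-x^5/5)$ as $\lambda\to0$, and this exceeds $x$ at $x=0.6$. Tightness of KS for $r=6$ is known for large degree \cite{GP24} and, with Poisson offspring, for $\lambda\ge\frac1{46}$ \cite{Gu26}. An elementary proof for all $\lambda\ge0$ would need a better bound at the vertex step.

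\appendix

\section{A proof without trees for \texorpdfstring{$r=3,4$}{r=3,4}}\label{sec:second-moment}

For the HSBM with $r=3,4$, a second moment computation already reaches the KS threshold. It allows $a<b$, so it also proves \cite[Theorem 3(i)]{Gu26}, whose proof for $r=4$ is computer-assisted. The method is standard. It was used for hypergraph bicoloring in \cite{AM06}, for graph block models in \cite{BMNN16}, and for testing in the HSBM in \cite{YLFS22}.

\begin{proposition}
Let $r\in\{3,4\}$ and let $a,b\ge0$ be not both zero. Define $d,\lambda$ by \eqref{eqn:params}. If $md\lambda^2\le1$, then $\bE\langle\wh X,X\rangle^2=o(n^2)$ for every estimator $\wh X$.
\end{proposition}

\begin{proof}
Let $Q$ be the law of the hypergraph that contains each $r$-set independently with probability $q=d/\binom nm$. Under a labeling $\sigma$, the HSBM contains $e$ with probability $q(1+\lambda\phi_e(\sigma))$, where
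\[
\phi_e(\sigma)=2^m\one\{\sigma\text{ is constant on }e\}-1=\sum_{\emptyset\ne A\subseteq e,\ |A|\text{ even}}\ \prod_{u\in A}\sigma_u.
\]
Let $R_\sigma$ be the likelihood ratio of this law with respect to $Q$, and let $R=\bE_\sigma R_\sigma$ for uniform $\sigma$.

Take balanced $\sigma,\tau$ with overlap $w=\langle\sigma,\tau\rangle/n$. Expand $\phi_e(\sigma)\phi_e(\tau)$ and average over $e$. A term indexed by two different subsets contributes $o(1)$, by balance. A term indexed by $A$ twice contributes $w^{|A|}+o(1)$. Since $q\binom nr=dn/r+O(1)$ and $d\lambda^2\le1/m$, we obtain, uniformly in $\sigma$ and $\tau$,
\begin{align*}
\bE_QR_\sigma R_\tau&=\prod_e\Big(1+\frac{q\lambda^2}{1-q}\phi_e(\sigma)\phi_e(\tau)\Big)\\
&\le\exp\Big(\frac{nd\lambda^2}r\Big[\binom r2w^2+\binom r4w^4\Big]+o(n)\Big)
\le\exp\Big(n\Big[\frac{w^2}2+\frac{w^4}{12}\Big]+o(n)\Big).
\end{align*}
Two independent uniform labelings have overlap $w$ with probability at most $e^{-nJ(w)}$, where
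\[
J(w)=\sum_{j\ge1}\frac{w^{2j}}{2j(2j-1)}\ge\frac{w^2}2+\frac{w^4}{12}+\frac{w^6}{30}.
\]
Fix $\epsilon>0$ and put $\delta=\epsilon^6/60$. Let $\mathcal E$ be the set of pairs of balanced labelings with $|w|\ge\epsilon$. Summing over the at most $n+1$ values of $w$ gives
\[
\bE_{\sigma,\tau}\big[\one_{\mathcal E}\,\bE_QR_\sigma R_\tau\big]\le e^{-2\delta n+o(n)}.
\]

Let $X'$ be a sample from the posterior of $X$ given $G$, conditionally independent of $X$. Splitting according to whether $R<e^{-\delta n}$, we find
\[
\bP[(X,X')\in\mathcal E]\le\bE_Q\big[R\,\one\{R<e^{-\delta n}\}\big]+e^{\delta n}\,\bE_Q\bE_{\sigma,\tau}\big[\one_{\mathcal E}R_\sigma R_\tau\big]\le e^{-\delta n+o(n)}.
\]
Both $X$ and $X'$ are uniform, so they are balanced with probability $1-o(1)$. As $\epsilon$ is arbitrary, $\bE\langle X,X'\rangle^2=o(n^2)$. Finally, by Cauchy--Schwarz,
\[
\bE\langle\wh X,X\rangle^2\le\sum_{u,v}\bE\big|\bE[X_uX_v\mid G]\big|\le n\Big(\sum_{u,v}\bE\big[\bE[X_uX_v\mid G]^2\big]\Big)^{1/2}=n\big(\bE\langle X,X'\rangle^2\big)^{1/2}=o(n^2).\qedhere
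\]
\end{proof}

\end{document}
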